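\documentclass{elsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\pp}{\noindent {\em Proof. }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ot}{\otimes}
\newcommand{\ld}{\ldots}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\begin{document}
\begin{frontmatter}
\title{Finitary matrices and the structure of varieties of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the verbally prime varieties of associative algebras graded by a finite group, over an algebraically closed field of characteristic zero, without assuming an ordinary polynomial identity. They are generated by Grassmann envelopes of graded algebras of finitary matrices. Every variety is a nilpotent extension of a finite join of prime ones.

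\hfill\break
{\sl Mathematics Subject Classification:} 16R10, 16R50, 16S50, 16W50
\end{abstract}
\end{frontmatter}

\section{Introduction}

Bahturin and Zaicev \cite{BZ} found all gradings by finite abelian groups on the algebra of finitary matrices, and arbitrary groups were treated in \cite{BBK}. Our aim is to show that algebras of this kind account, up to a nilpotent ideal, for the graded identities of \emph{every} associative algebra graded by a finite group. The model is Kemer's structure theorem \cite{Ke} for ordinary identities. Its graded form is known for algebras that also satisfy an ordinary identity; see Berele and Bergen \cite{BB}, Aljadeff and Kanel-Belov \cite{AB}, and Aljadeff and Karasik \cite{AK}. The treatment in \cite{AK} rests on the representability theorem of \cite{AB}, which is false without this assumption. The assumption excludes natural examples. For instance, the finitary matrices with the elementary $\mathbb{Z}_2$-grading $(1,0,0,\ld)$ have no ordinary identity, but they satisfy $[x_1,x_2]\,y\,[x_3,x_4]=0$ for even $x_i$ and odd $y$.

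After recalling what we need, we prove a Nullstellensatz in which graded finitary matrices serve as points (Theorem \ref{tnull}). Here we use Amitsur's theorem on the radical \cite{Am} and Kemer's passage to superalgebras. Snowden \cite{Sn} has likewise used odd variables to detect the radicals of twisted commutative algebras. We then study the identities of finitary matrices (Theorem \ref{tfin}). This leads to the main result, Theorem \ref{tmain}: every graded T-ideal lies between a finite intersection of verbally prime T-ideals and a power of that intersection, and the verbally prime T-ideals are exactly the ideals of identities of Grassmann envelopes of graded finitary matrix algebras. In Theorem \ref{tuniq} we decide when two such algebras have the same identities, which extends the isomorphism theorems of \cite{KZ,AH} to infinite dimension. We do not describe the nilpotent part, so no finite basis or representability theorem is claimed.

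\section{Notation and preliminary remarks}

Throughout, $F$ is an algebraically closed field of characteristic zero and $G$ is a finite group. The identity element of a group is denoted by $e$. Algebras are associative and need not have a unit.

Let $\FF$ be the free $G$-graded algebra without unit, with countably many variables of each degree. A \emph{T-ideal} is a graded ideal of $\FF$ stable under graded endomorphisms. The T-ideal of graded identities of $A$ is denoted by $\Id(A)$. Multilinear graded polynomials are always taken homogeneous in the grading; every T-ideal is generated by such polynomials. The T-ideal $\langle f\rangle$ generated by a multilinear $f$ is spanned by the elements $uf(w_1,\ld,w_d)v$, where the $w_i$ are monomials of the appropriate degrees and $u,v$ are monomials, possibly empty. We abbreviate these elements to $uf(w)v$.

A T-ideal $\Gamma\ne\FF$ is \emph{verbally prime} if, for T-ideals, $\Gamma_1\Gamma_2\subset\Gamma$ implies $\Gamma_1\subset\Gamma$ or $\Gamma_2\subset\Gamma$. A T-ideal $\Gamma$ is \emph{verbally semiprime} if $\Gamma_1^2\subset\Gamma$ implies $\Gamma_1\subset\Gamma$.

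By a \emph{superalgebra} we mean an algebra $B$ graded by $\tG=G\times\mathbb{Z}_2$. Its even and odd parts are $B_{\bar 0}$ and $B_{\bar 1}$. Let $\EE=\EE_{\bar 0}\oplus\EE_{\bar 1}$ be the unital Grassmann algebra of countable rank. The \emph{Grassmann envelope} of $B$ is the $G$-graded algebra
$$
\EE(B)=(B_{\bar 0}\ot\EE_{\bar 0})\oplus(B_{\bar 1}\ot\EE_{\bar 1}),
$$
and we put $P(B)=\Id(\EE(B))$. All tensor products of algebras are the ordinary ones, without signs.

Let $f(x_1,\ld,x_d)\in\FF$ be multilinear and $p\in\mathbb{Z}_2^d$. Give $x_j$ the parity $p_j$, and multiply each monomial of $f$ by the sign of the order in which its odd variables occur. We obtain a $\tG$-graded polynomial $f^p$, and every multilinear $\tG$-graded polynomial arises in this way. For elements $a_j$ of any algebra and $\xi_j\in\EE_{p_j}$ we have
\begin{equation}\label{esign}
\begin{split}
f(a_1\ot\xi_1,\ld,a_d\ot\xi_d)&=f^p(a_1,\ld,a_d)\ot\xi_1\cdots\xi_d,\\
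f^p(a_1\ot\xi_1,\ld,a_d\ot\xi_d)&=f(a_1,\ld,a_d)\ot\xi_1\cdots\xi_d.
\end{split}
\end{equation}
These formulas give the following standard fact.

\begin{lemma}\label{lsuper}
{\rm (i)} $\EE(B)$ satisfies $f$ if and only if $B$ satisfies $f^p$ for all $p$.

{\rm (ii)} Let $A$ be $G$-graded, and view $A\ot\EE$ as a superalgebra with components $A_g\ot\EE_i$. For each $p$, $A\ot\EE$ satisfies $f^p$ if and only if $A$ satisfies $f$.
\end{lemma}

Thus, for a T-ideal $\Gamma$, the superalgebras $B$ with $\Gamma\subset P(B)$ form a variety $\VV(\Gamma)$ of $\tG$-graded algebras, and this variety contains $(\FF/\Gamma)\ot\EE$.

\section{Background: graded algebras of finitary matrices}

Let $T$ be a subgroup of $\tG$ and $F^\alpha T$ a twisted group algebra with basis $X_t$, $t\in T$. Let $I$ be a nonempty finite or countable set, and choose $\gamma_i\in\tG$ for $i\in I$. The algebra $B$ of $I\times I$ matrices over $F^\alpha T$ with finitely many nonzero entries is graded by
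$$
\deg(E_{ij}\ot X_t)=\gamma_i^{-1}t\gamma_j .
$$
We call $B$ a \emph{finitary superalgebra}. It is the tensor product of an elementary and a fine grading, as in \cite{BZ,BBK}, where the fine factor need not be simple as an ungraded algebra. If $B_{\bar 1}=0$, we call $B$ a \emph{finitary $G$-graded algebra}.

For a coset $\kappa\in T\backslash\tG$, let $n(\kappa)\in\{0,1,\ld,\infty\}$ be the number of $i$ with $\gamma_i\in\kappa$. Conjugation by a diagonal matrix with entries $X_t$ changes the $\gamma_i$ within their cosets. So $B$ is determined up to isomorphism by its \emph{data} $(T,[\alpha],n)$, where $[\alpha]\in H^2(T,F^*)$. The \emph{shift} by $\gamma\in\tG$ replaces $T$ by $\gamma T\gamma^{-1}$, $\alpha$ by the conjugate cocycle, and each $\gamma_i$ by $\gamma\gamma_i$. It does not change the isomorphism class of $B$.

We shall use two theorems on algebras with an ordinary identity. Both hold for every finite grading group.

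\begin{theorem}[Aljadeff and Kanel-Belov \cite{AB}]\label{tAB}
If a graded algebra satisfies a nonzero ordinary identity, then its ideal of graded identities is finitely generated as a T-ideal.
\end{theorem}

\begin{theorem}[Aljadeff and Haile \cite{AH}]\label{tAH}
If two finite-dimensional finitary superalgebras have the same $\tG$-graded identities, then their data differ by a shift.
\end{theorem}

\begin{lemma}\label{lprime}
Let $B$ be a finitary superalgebra. For every homogeneous $a\ne0$ in $B$ there is a homogeneous $b$ such that $ab$ is a nonzero idempotent. The T-ideal $P(B)$ is verbally prime.
\end{lemma}

\pp Let $d$ be a nonzero entry of $a$, in position $(i,j)$. It is homogeneous, hence invertible in $F^\alpha T$, and we may take $b=E_{ji}\ot d^{-1}$. Similarly, for nonzero homogeneous $a,a'$ we have $a(E_{jk}\ot1)a'\ne0$ for some $j,k$. Now let $f,f'\notin P(B)$ be multilinear polynomials in disjoint sets of variables. By (\ref{esign}) and the last observation, $fyf'\notin P(B)$ for a new variable $y$ of a suitable degree. \qed

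\section{Polynomials vanishing on finitary matrices}

We first show that a variety of superalgebras contains enough finitary superalgebras to detect the polynomials that are not nilpotent.

\begin{lemma}\label{lnil}
Let $\VV$ be a variety of superalgebras. Let $q$ be a multilinear $\tG$-graded polynomial of degree $e$ which vanishes on all finitary superalgebras in $\VV$. Then $\VV$ satisfies $q^s=0$ for some $s$.
\end{lemma}

\pp Let $K$ be an uncountable algebraically closed extension of $F$. Take the free algebra of $\VV$ on the variables of $q$ and extend scalars to $K$. The resulting algebra $C$ lies in $\VV$. Suppose that $q$ is not nilpotent in $C$, and put $C^1=K\oplus C$.

The $K$-algebra $C^1_e$ has countable dimension, so its Jacobson radical is nil \cite{Am}. Hence some maximal right ideal $\mathfrak m$ of $C^1_e$ does not contain $q$. The graded right ideal $\mathfrak mC^1$ is proper, so it lies in a maximal graded right ideal $M$ of $C^1$, and $M_e=\mathfrak m$. Then $W=C^1/M$ is a graded simple right $C$-module with $Wq\ne0$.

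Let $D_t$ be the space of endomorphisms of $W$, written on the left, which map $W_\gamma$ into $W_{t\gamma}$ for all $\gamma$. Then $D=\bigoplus D_t$ is a graded division algebra. The division algebra $D_e$ has countable dimension over $K$, so $D_e=K$. It follows that $D\cong K^\alpha T$ for a subgroup $T$ of $\tG$. As $T$ is finite and $K$ is algebraically closed, the values of $\alpha$ can be taken to be roots of unity, so they lie in $F$.

Choose a homogeneous $D$-basis $w_i$, $i\in I$, of $W$, and let $\gamma_i=\deg w_i$. Let $B$ be the corresponding finitary superalgebra. Then $K\ot B$ acts faithfully on $W$ by $w_k(E_{ij}\ot d)=\delta_{ki}\,dw_j$.

On any finite subset of $W$, a homogeneous $D$-linear operator agrees with an element of $K\ot B$ of the same degree. By the graded density theorem \cite[Section 2.1]{EK}, the same is true with $C$ in place of $K\ot B$. When a polynomial in operators is applied to a vector, each operator is applied to only finitely many vectors. Hence $K\ot B$ has the same graded identities as the image of $C$ in $\mathrm{End}\,W$. Thus $B\in\VV$, and $q$, being multilinear, does not vanish on $B$. This is a contradiction. \qed

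To pass from nilpotent polynomials to nilpotent T-ideals we need a remark on symmetric groups. For a finite set $J$ and $\ve\in\mathbb{Z}_2$, put
$$
S^\ve(J)=\sum_{\sigma\in\Sym(J)}(\mathrm{sgn}\,\sigma)^\ve\sigma .
$$

\begin{lemma}\label{lrow}
Let $|J|=k^2$, and let $v\ne0$ belong to an $F\,\Sym(J)$-module. Then $S^\ve(J')v\ne0$ for some $\ve$ and some $J'\subset J$ with $|J'|=k$.
\end{lemma}

\pp Fix $J_0\subset J$ with $|J_0|=k$. A Young diagram with $k^2$ boxes has a row or a column of length at least $k$. By the branching rule, the module generated by $v$ therefore contains the trivial or the sign representation of $\Sym(J_0)$. So $S^\ve(J_0)\tau v\ne0$ for some $\ve$ and some $\tau\in\Sym(J)$. Take $J'=\tau^{-1}J_0$. \qed

\begin{theorem}\label{tnull}
Let $\Gamma$ be a T-ideal and $f(x_1,\ld,x_d)$ a multilinear polynomial. Suppose that $f\in P(B)$ for every finitary superalgebra $B$ with $\Gamma\subset P(B)$. Then some power of $\langle f\rangle$ is contained in $\Gamma$.
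\end{theorem}

\pp By Lemma \ref{lnil} there is an $s$ such that $\VV(\Gamma)$ satisfies $(f^py)^s=0$ for all $p$, where $y$ is a new variable whose degree is inverse to that of $f^p$.

Let $C\in\VV(\Gamma)$ and let $a$ be a value of $f^p$ in $C$. The identity component of the graded algebra $aC$ satisfies $z^s=0$. By the Nagata--Higman theorem \cite{Hi}, any product of $2^s$ of its elements is zero. Put $m=2^s|\tG|$. In a product of $m$ homogeneous elements, some $2^s+1$ of the $m+1$ initial subproducts have the same degree. So the product contains $2^s$ consecutive blocks of degree $e$. Therefore
\begin{equation}\label{eprod}
ac_1\,ac_2\cdots ac_m=0\quad\mbox{for all }c_1,\ld,c_m\in C .
\end{equation}

Consider the multilinear polynomials
$$
f_n=f(x_{11},\ld,x_{1d})\,y_1\,f(x_{21},\ld,x_{2d})\,y_2\cdots f(x_{n1},\ld,x_{nd})\,y_n ,
$$
where the $y_i$ have arbitrary degrees. For $J\subset\{1,\ld,n\}$, let $S_j^\ve(J)$ denote $S^\ve(J)$ acting on the variables $x_{ij}$, $i\in J$. These operators act on $\FF/\Gamma$, and those with different $j$ commute.

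Fix $p$ and take $C=(\FF/\Gamma)\ot\EE$. Choose nonempty monomials $\xi_{ij}\in\EE_{p_j}$ in pairwise disjoint sets of generators, and put
$$
b_j=\sum_{i=1}^m x_{ij}\ot\xi_{ij},\qquad a=f^p(b_1,\ld,b_d),\qquad c_i=y_i\ot1 .
$$
Expand (\ref{eprod}) by means of (\ref{esign}). Since $\xi_{ij}^2=0$, a term survives only if, for each $j$, the summands taken from the $m$ copies of $b_j$ are indexed by a permutation $\sigma_j$ of $\{1,\ld,m\}$. Its Grassmann factor is then $\prod_j(\mathrm{sgn}\,\sigma_j)^{p_j}$ times a fixed nonzero monomial. Hence
\begin{equation}\label{esym}
S_1^{p_1}(J)\cdots S_d^{p_d}(J)\,f_n\in\Gamma
\end{equation}
for $n=m$, $J=\{1,\ld,m\}$ and all $p$. Renaming variables, substituting homogeneous polynomials for the $y_i$ and multiplying on the left, we obtain (\ref{esym}) for all $n\ge m$ and all $J\subset\{1,\ld,n\}$ with $|J|=m$.

Now let $N=m^{2^d}$ and suppose that $f_N\notin\Gamma$. Apply Lemma \ref{lrow} to the families of variables $j=1,\ld,d$ in turn. We find sets $J_1\supset\cdots\supset J_d$ with $|J_j|=m^{2^{d-j}}$, and parities $p_1,\ld,p_d$, such that
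$$
S_d^{p_d}(J_d)\cdots S_1^{p_1}(J_1)\,f_N\notin\Gamma .
$$
But $S_j^{p_j}(J_j)$ is a left multiple of $S_j^{p_j}(J_d)$ in the group algebra of $\Sym(J_j)$. This contradicts (\ref{esym}) with $J=J_d$.

So $f_N\in\Gamma$ for all degrees of the $y_i$. Since $\langle f\rangle^2$ lies in the span of the elements $uf(w)v$ with $v$ nonempty, we conclude that $\langle f\rangle^{2N}\subset\Gamma$. \qed

\section{Identities of a finitary superalgebra}\label{sid}

The exponent in Theorem \ref{tnull} depends on the degree of $f$. To obtain one exponent for all $f$ we have to look more closely at the ideals $P(B)$.

Fix a finitary superalgebra $B$ and put $A=\EE(B)$. Let $H$ and $g_i$ be the images of $T$ and $\gamma_i$ in $G$. The cosets in $H\backslash G$ will be called \emph{labels}, and the label of an index $i\in I$ is $Hg_i$. A label is \emph{infinite}, \emph{finite} or \emph{empty} if the set of indices carrying it is so. In particular, empty labels are finite. The \emph{corner} $B^0$ of $B$ consists of the matrices supported on the indices with finite labels. It is either zero or a finite-dimensional finitary superalgebra.

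We view the elements of $A$ as matrices over $F^\alpha T\ot\EE$. They are spanned by the \emph{basic elements} $E_{ij}\ot X_t\ot\xi$, where $\xi$ is a monomial of the appropriate parity. A basic element of degree $g$ with indices $i,j$ exists if and only if $Hg_j=Hg_ig$.

For a label $c$, let $\Lambda_c$ be the graded subspace of $\FF$ consisting of the polynomials whose values on $A$ vanish in all rows with label $c$. Then
\begin{equation}\label{elam}
P(B)=\bigcap_c\Lambda_c,\qquad u\psi(w)v\in\Lambda_c\ \mbox{ whenever }\ \psi\in\Lambda_{c\deg u}.
\end{equation}
If $\Psi$ is a set of pairs consisting of a label and a multilinear polynomial, then a \emph{$c$-consequence} of $\Psi$ is a linear combination of elements $u\psi(w)v$ with $(c\deg u,\psi)\in\Psi$.

To \emph{read} a monomial $x_1\cdots x_n$ from $c$ is to form the labels $c_0=c$ and $c_l=c_{l-1}\deg x_l$. We say that the monomial meets these labels and that $x_l$ starts at $c_{l-1}$. A multilinear polynomial $h$ is \emph{confined at $c$} if its monomials, read from $c$, meet only finite labels, and each variable starts at the same label in all of them. For such $h$ the condition $h\in\Lambda_c$ can be checked on $\EE(B^0)$.

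Let $\HH$ be the set of all pairs of the following two kinds:
\begin{itemize}
\item $(c,h)$, where $h\in\Lambda_c$ is confined at $c$;
\item $(c,x)$, where $x$ is a variable and one of the labels $c$, $c\deg x$ is empty.
\end{itemize}
By (\ref{elam}), all $c$-consequences of $\HH$ lie in $\Lambda_c$. The converse is a version of the classical staircase argument.

\begin{lemma}\label{lcut}
Every multilinear $f\in\Lambda_c$ is a $c$-consequence of $\HH$.
\end{lemma}

\pp We read all monomials from $c$. Those which meet an empty label are $c$-consequences of $\HH$, so we may assume that $f$ has none. Cut each monomial of $f$ between consecutive letters wherever the label is finite. The set of the resulting pieces, each with its starting label, is the \emph{pattern} of the monomial. Fix a pattern, and let $f'$ be the sum of the terms of $f$ with this pattern.

At most one piece starts at an infinite label, and it must come first. Call it $u$. At most one of the other pieces ends at an infinite label, and it must come last. Call it $v$. If such a piece is absent, the corresponding monomial is empty. Let $s_1,\ld,s_k$ be the remaining pieces. Then
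$$
f'=u\,h(s_1,\ld,s_k)\,v ,
$$
where $h$ is confined at $c'=c\deg u$, or is a scalar if $k=0$. It suffices to prove that $h\in\Lambda_{c'}$, where for $k=0$ this means $h=0$.

Suppose not. Then there are basic elements $a_l=E_{i_lj_l}\ot X_{t_l}\ot\xi_l$ such that $h(a_1,\ld,a_k)$ has a nonzero entry in a position $(i,j)$ with $i$ of label $c'$. The labels of $i_l$ and $j_l$ are those at which $s_l$ starts and ends. If $k=0$, let $i=j$ be any index with label $c'$. By (\ref{esign}), we are free to replace the $\xi_l$ by any monomials of the same parities in disjoint sets of generators.

We now substitute basic elements for the variables of $f$. Along $s_l$ their indices form a path from $i_l$ to $j_l$. Along $u$ they form a path from some index $i_0$ to $i$, with $i_0=i$ if $u$ is empty. Along $v$ they form a path beginning at $j$. All indices that remain to be chosen have infinite labels, so at each such place we can use a \emph{new} index, which is used at no other place. All Grassmann monomials are taken in disjoint sets of generators.

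The value of $s_l$ is a nonzero multiple of a basic element $E_{i_lj_l}\ot X_t\ot\xi$, where $t$ and $t_l$ have the same image in $G$. If $t\ne t_l$, then they differ by the central element $(e,\bar 1)$, which therefore lies in $T$, and we use it to correct the value of the last letter of $s_l$. After this, row $i_0$ of the value of $f'$ is nonzero.

Consider any monomial of $f$ which contributes to row $i_0$. Its first letter has left index $i_0$, and the indices of consecutive letters match. If a letter is not first in its piece, then its left index is new and different from $i_0$, so the letter must follow its predecessor in that piece. Hence the monomial is a product of our pieces. Its labels are those of its indices, and two pieces can be joined only at an index with a finite label. So the monomial has the chosen pattern. Thus the values of $f$ and $f'$ agree in row $i_0$, which has label $c$. This contradicts $f\in\Lambda_c$. \qed

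\begin{lemma}\label{lfinite}
There is a finite set $\Psi\subset\HH$ such that, for every label $c$, every multilinear $f\in\Lambda_c$ is a $c$-consequence of $\Psi$.
\end{lemma}

\pp Up to renaming variables there are finitely many pairs of the second kind. By Lemma \ref{lcut}, it is enough to derive all pairs of the first kind from finitely many of them.

The algebra $\EE(B^0)\subset B^0\ot\EE$ satisfies a nonzero ordinary multilinear identity $\vp$ \cite{Re}. Assign degrees to its variables in all possible ways and take homogeneous components. This gives a finite set $\Phi$ of graded identities of $\EE(B^0)$. For each label $c$, split every member of $\Phi$ into parts according to the labels at which the variables start when read from $c$. Those parts which are confined at $c$ lie in $\Lambda_c$. Indeed, if each variable takes its value in the rows with its prescribed label, then the other parts contribute nothing to the rows with label $c$. We obtain a finite set $\Psi_0\subset\HH$.

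Now pass to the free $G\times\mathbb{Z}_2$-graded algebra, identifying its even variables with those of $\FF$. Let $\Theta$ be its T-ideal generated by
\begin{itemize}
\item[(a)] the products $zh$, where $(c,h)\in\HH$ is of the first kind and $z$ is an odd variable whose $G$-degree lies in $c$;
\item[(b)] the set $\Phi$;
\item[(c)] the products $xz$, where $x$ is any variable and $z$ is odd.
\end{itemize}
Modulo $\Theta$, the odd variables generate an ideal with zero square, and the quotient by this ideal satisfies $\vp$. So Theorem \ref{tAB} applies, and finitely many of the generators (a) suffice. Let $\Psi_1$ be the set of the corresponding pairs.

Take any $zh$ as in (a). Write it as a linear combination of multilinear elements $u\theta(w)v$, with $\theta$ among the retained generators, and keep only the monomials which begin with $z$. Note that $z$ is the only odd variable present. Generators (c) contribute nothing. Generators (b) contribute only if $u$ begins with $z$. A generator $z'h'$ with $(c',h')\in\Psi_1$ contributes only if $u$ is empty and $z'$ is replaced by a monomial $zu'$, in which case $c\deg u'=c'$. Cancelling $z$, we express $h$ as a $c$-consequence of $\Psi_1$ plus a linear combination of elements $u\theta(w)v$ with $\theta\in\Phi$.

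Split each such $\theta$ into its parts relative to $c\deg u$. Then $h$ is a linear combination of elements $u\psi(w)v$ in which every variable of $\psi$ has a fixed starting label. All monomials of one such element meet the same set of labels when read from $c$. Delete on both sides the monomials which meet an infinite label. This leaves $h$ unchanged, and each $u\psi(w)v$ is either kept or deleted entirely. If it is kept, then $\psi$ is confined at $c\deg u$. So $h$ is a $c$-consequence of $\Psi_0\cup\Psi_1$. \qed

\begin{theorem}\label{tfin}
For every finitary superalgebra $B$ there is a finitely generated T-ideal $Q$ such that $P(B)^{|G|}\subset Q\subset P(B)$.
\end{theorem}

\pp Let $c_1,\ld,c_r$ be all the labels, so that $r\le|G|$, and let $\Psi$ be as in Lemma \ref{lfinite}. Consider the products
$$
\theta=\psi_1y_1\psi_2y_2\cdots y_{r-1}\psi_r ,
$$
where the $\psi_j$ are polynomials from $\Psi$ written in disjoint sets of variables, and each $y_j$ is a further variable or is omitted. Up to renaming variables there are finitely many of them. Let $Q$ be generated by those which lie in $P(B)$.

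Let $f_1,\ld,f_r\in P(B)$ be multilinear polynomials in disjoint sets of variables. It suffices to show that $f_1\cdots f_r\in Q$. Put $c_j'=c_j\deg(f_1\cdots f_{j-1})$, and write $f_j$ as a $c_j'$-consequence of $\Psi$ whose terms all have degree $\deg f_j$. Then $f_1\cdots f_r$ is a linear combination of products
$$
u_1\psi_1(w^{(1)})v_1\cdots u_r\psi_r(w^{(r)})v_r,\qquad \psi_j\in\Lambda_{c_j'\deg u_j}.
$$
Such a product lies in $\langle\theta\rangle$, where $y_j$ has the degree of $v_ju_{j+1}$ and is omitted if this monomial is empty. When $\theta$ is read from $c_j\deg u_1$, the factor $\psi_j$ starts at $c_j'\deg u_j$. By (\ref{elam}), $\theta\in\Lambda_{c_j\deg u_1}$ for every $j$. The labels $c_j\deg u_1$ exhaust $H\backslash G$, so $\theta\in P(B)$ and hence $\theta\in Q$. \qed

\section{The structure of graded varieties}

One more finiteness statement is needed.

\begin{lemma}\label{lmax}
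Every variety $\VV$ of superalgebras contains finitely many finitary superalgebras $B_1,\ld,B_r$, $r\ge0$, such that each finitary superalgebra in $\VV$ embeds in one of them.
\end{lemma}

\pp There are finitely many pairs $(T,[\alpha])$. Fix one, and write $B(n)$ for the algebra with multiplicity function $n$. If $n\le n'$ pointwise, then $B(n)$ embeds in $B(n')$. Let $\mathcal N$ be the set of all $n$ with $B(n)\in\VV$.

Let $n$ be the supremum of a nonempty chain in $\mathcal N$. Each finite subset of $B(n)$ lies in a subalgebra $B(n_0)$, where $n_0\le n$ has finite values. Such an $n_0$ is dominated by a member of the chain, so $n\in\mathcal N$. By Zorn's lemma every element of $\mathcal N$ lies below a maximal one. By Dickson's lemma the antichains in a finite power of $\{0,1,\ld,\infty\}$ are finite, so there are finitely many maximal elements. \qed

We come to the main result. An empty intersection of T-ideals is understood to be $\FF$.

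\begin{theorem}\label{tmain}
Let $G$ be a finite group, $F$ an algebraically closed field of characteristic zero, and $\Gamma$ any T-ideal of the free $G$-graded associative algebra over $F$.

{\rm (i)} There are finitary superalgebras $B_1,\ld,B_r$ and an integer $k$ such that
$$
\bigl(P(B_1)\cap\cdots\cap P(B_r)\bigr)^k\subset\Gamma\subset P(B_1)\cap\cdots\cap P(B_r).
$$

{\rm (ii)} $\Gamma$ is verbally prime if and only if $\Gamma=P(B)$ for a finitary superalgebra $B$. It is verbally semiprime if and only if it is a finite intersection of such ideals.

{\rm (iii)} Every $G$-graded algebra $A$ has a nilpotent graded ideal $N$ such that $A/N$ has the same graded identities as a finite direct sum of Grassmann envelopes of finitary superalgebras.
\end{theorem}

\pp (i) Apply Lemma \ref{lmax} to $\VV(\Gamma)$ and put $R=P(B_1)\cap\cdots\cap P(B_r)$. Then $\Gamma\subset R$, and $R\subset P(B)$ for every finitary $B\in\VV(\Gamma)$.

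Let $Q_i\subset P(B_i)$ be given by Theorem \ref{tfin}. Put $Q=Q_1\cdots Q_r$, or $Q=\FF$ if $r=0$. Since $G$ is finite, $\FF$ is a finitely generated T-ideal, and so is any product of finitely generated T-ideals. Indeed, $\langle f\rangle\langle f'\rangle$ is generated by $ff'$ and the $fyf'$, written in disjoint variables. Thus $Q$ is finitely generated, lies in $R$, and contains a power of $R$. By Theorem \ref{tnull}, $Q$ is a finite sum of ideals which are nilpotent modulo $\Gamma$. So $Q$, and with it $R$, is nilpotent modulo $\Gamma$.

(ii) If $\Gamma$ is verbally semiprime, then $\Gamma=R$ by (i). If $\Gamma$ is verbally prime, then $r\ge1$ and $P(B_1)\cdots P(B_r)\subset R=\Gamma$, so $\Gamma=P(B_i)$ for some $i$. The converse statements follow from Lemma \ref{lprime}.

(iii) Take $\Gamma=\Id(A)$, and let $N$ be the span of the values of $R$ on $A$. Then $N$ is a graded ideal, $N^k=0$ and $R\subset\Id(A/N)$. Also $\Id(A/N)^k\subset\Gamma\subset R$. Since $R$ is verbally semiprime, $\Id(A/N)=R$. \qed

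Part (ii) also follows directly from Theorem \ref{tnull} and Lemmas \ref{lprime} and \ref{lmax}. So the classification of verbally prime T-ideals, including Kemer's case $G=\{e\}$, does not depend on Theorem \ref{tAB}.

For semiprime algebras no Grassmann envelopes are needed. For algebras with an ordinary identity, the prime case of the next statement is due to Karasik; see \cite{AK}.

\begin{corollary}\label{csemi}
A $G$-graded algebra $A$ without nonzero nilpotent graded ideals has the same graded identities as a finite direct sum of finitary $G$-graded algebras. If $A$ is graded prime, one summand suffices.
\end{corollary}

\pp View $A$ as a superalgebra with zero odd part, and apply Lemma \ref{lmax} to the variety it generates. The resulting algebras $B_i$ have zero odd part. Let a multilinear $f$ vanish on all $B_i$, and let $a$ be a value of $f$ in $A$. Lemma \ref{lnil} and the proof of (\ref{eprod}) show that $aA$ is nilpotent, so $a=0$. Hence $\Id(A)=\bigcap\Id(B_i)$. If $A$ is graded prime, then $\Id(A)$ is verbally prime and so equals one of the $\Id(B_i)$. \qed

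\section{The uniqueness theorem for verbally prime varieties}

It remains to decide when $P(B)=P(B')$. We start by transferring Theorem \ref{tAH} to Grassmann envelopes.

\begin{lemma}\label{lfd}
If $B$ and $B'$ are finite-dimensional finitary superalgebras with $P(B)=P(B')$, then their data differ by a shift.
\end{lemma}

\pp Put $C=\EE(B)\ot\EE$. By Lemma \ref{lsuper}, every multilinear $\tG$-graded identity of $C$ holds in $B'$, and hence so does every graded identity of $C$.

Let $q$ be a multilinear $\tG$-graded identity of $B$ in $d$ variables, and let $y$ be a new variable of the inverse degree. An element of $C$ of degree $(g,\ve)$ has the form $\sum b\ot\eta_b$. Here $b$ runs over the elements of $G$-degree $g$ in a homogeneous basis of $B$, and $\eta_b\in\EE_i\ot\EE_\ve$, where $i$ is the parity of $b$. Call a term \emph{proper} if $i=\ve$.

The coefficients of proper terms commute with each other. So, in a value of $qy$ on $C$, the contributions made of proper terms alone add up to zero. Any other coefficient has square zero and commutes up to sign with each $\EE_i\ot\EE_j$. At most $k=(d+1)\dim B$ such coefficients occur, and the ideal $J$ they generate in $\EE\ot\EE$ satisfies $J^{k+1}=0$. The value of $qy$ lies in $B\ot J$.

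Thus $(qy)^{k+1}=0$ holds in $C$, and therefore in $B'$. By Lemma \ref{lprime}, $q$ vanishes on $B'$. By symmetry $B$ and $B'$ have the same graded identities, and Theorem \ref{tAH} applies. \qed

For a finitary superalgebra $B$, let $S_\infty(B)\subset G$ be the union of its infinite labels, and $S_0(B)\subset G$ the union of its nonempty finite labels. Call $B$ \emph{saturated} if $n(\kappa)=\infty$ for every coset $\kappa\in T\backslash\tG$ lying over an infinite label. Raising these multiplicities to $\infty$ does not change the set $\HH$, so by Lemma \ref{lcut} it does not change $P(B)$. It is therefore enough to compare saturated algebras.

\begin{theorem}\label{tuniq}
Let $B$ and $B'$ be saturated finitary superalgebras. Then $P(B)=P(B')$ if and only if one of the following holds.

{\rm (i)} Both corners are zero, and $S_\infty(B')=gS_\infty(B)$ for some $g\in G$.

{\rm (ii)} Both corners are nonzero, and the data of $B$ and $B'$ differ by a shift. In this case $B\cong B'$.
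\end{theorem}

\pp If $B^0=0$, then by Lemma \ref{lcut} the ideal $P(B)$ is generated by monomials. A monomial $x_1\cdots x_n$ is an identity exactly when no left translate of $\{e,\deg x_1,\ld,\deg(x_1\cdots x_n)\}$ lies in $S_\infty(B)$. So (i) is sufficient, and (ii) is clearly sufficient.

Suppose now that $P(B)=P(B')$. For $g\in G$ write $\Lambda(g)=\Lambda_{Hg}$, and define $\Lambda'(g)$ in the same way for $B'$. We claim that there is an $a\in G$ with $\Lambda(ag)\subset\Lambda'(g)$ for all $g$.

Assume the contrary, and let $G=\{a_1,\ld,a_n\}$. For each $l$ choose $h_l\in G$ and a multilinear $f_l\in\Lambda(a_lh_l)\setminus\Lambda'(h_l)$, using disjoint sets of variables. Fix $g$ in a nonempty label of $B'$, and form
$$
f=y_1f_1\,y_2f_2\cdots y_nf_n ,
$$
where the degrees of the new variables $y_l$ are chosen so that $g\deg(y_1f_1\cdots y_l)=h_l$. By (\ref{elam}), $f\in\Lambda(a_lg)$ for all $l$, so $f\in P(B)$. On the other hand, each $f_l$ has a value on basic elements of $\EE(B')$ with a nonzero entry in a row whose label contains $h_l$. By the choice of degrees, these entries can be joined by basic elements substituted for the $y_l$. With disjoint Grassmann monomials this gives a nonzero value of $f$, a contradiction. The claim follows.

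By symmetry there is a $b$ with $\Lambda'(bg)\subset\Lambda(g)$ for all $g$. Then
$$
\Lambda(abg)\subset\Lambda'(bg)\subset\Lambda(g),
$$
and these are equalities because $ab$ has finite order. A shift of $B$ by an element lying over $g_0\in G$ replaces $\Lambda(g)$ by $\Lambda(g_0^{-1}g)$. So we may assume that
\begin{equation}\label{eeq}
\Lambda(g)=\Lambda'(g)\quad\mbox{for all }g\in G .
\end{equation}

The label $Hg$ is empty exactly when $\Lambda(g)=\FF$. It is infinite exactly when $\Lambda(g)$ contains no nonzero polynomial in variables of degree $e$. Hence $B$ and $B'$ have the same sets $S_\infty$ and $S_0$. If $S_0$ is empty, we have (i).

Let $S_0$ be nonempty. We shall apply Lemma \ref{lfd} to the corners, after refining their gradings so that the resulting shift has to preserve $S_\infty$. The subgroup
$$
L=\{a\in G\mid\Lambda(ag)=\Lambda(g)\mbox{ for all }g\}
$$
contains $H$ and the corresponding subgroup $H'$ for $B'$. It preserves $S_0$ and $S_\infty$ under left multiplication. Write $S_0$ as the disjoint union of cosets $L_1,\ld,L_m\in L\backslash G$. Put $Z=\mathbb{Z}_{m+1}$, and define $\zeta:S_0\to Z$ by $\zeta(g)=l$ for $g\in L_l$. Grade $B^0$ by $\tG\times Z$, using the subgroup $T\times\{0\}$ and the elements $(\gamma_i,\zeta(g_i))$. Do the same for the corner of $B'$. Both corners are now finitary superalgebras for the group $G\times Z$.

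Let $f$ be a multilinear $G\times Z$-graded polynomial and $g\in S_0$. Call a monomial \emph{admissible} if, when it is read from $g$, all partial products lie in $S_0$ and the $Z$-degree of each letter is the change in $\zeta$ across that letter. Let $f_g\in\FF$ be the sum of the admissible terms of $f$, with the $Z$-degrees forgotten.

The other terms of $f$ vanish on $\EE(B^0)$ in the rows with label $Hg$. In these rows, a value of $f_g$ on $\EE(B)$ does not change if each argument is replaced by the component of its corner part that has the prescribed $Z$-degree. Consequently $f$ is an identity of $\EE(B^0)$ if and only if $f_g\in\Lambda(g)$ for all $g\in S_0$. By (\ref{eeq}), the envelopes of the two corners have the same $G\times Z$-graded identities.

By Lemma \ref{lfd}, their data differ by the shift by some $(\gamma,z)\in\tG\times Z$. Let $g_0$ be the image of $\gamma$ in $G$. For both corners the union of the nonempty labels in $G\times Z$ is the graph of $\zeta$, so left multiplication by $(g_0,z)$ preserves this graph. Its projection to $Z$ is $Z\setminus\{0\}$, whence $z=0$. Then $g_0L_1=L_1$, so $g_0\in L$ and $g_0S_\infty=S_\infty$.

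Thus the shift by $\gamma$ matches the subgroups, the cohomology classes and the multiplicities over $S_0$. Over $S_\infty$ both multiplicity functions equal $\infty$, and elsewhere both are zero. This gives (ii). \qed

\begin{corollary}
Let $B$ and $B'$ be finitary $G$-graded algebras, and suppose that some multiplicity of $B$ is finite and nonzero. Then $B\cong B'$ as graded algebras if and only if $\Id(B)=\Id(B')$.
\end{corollary}

\pp We have $\Id(B)=P(B)$ and $\Id(B')=P(B')$. If these are equal, then by Theorem \ref{tuniq} the data of the saturations differ by a shift $\gamma$. All finite nonzero multiplicities occur at even cosets, so $\gamma$ is even. It therefore matches the data of $B$ and $B'$ themselves. The converse is clear. \qed

By Theorem \ref{tuniq}(i), the hypothesis cannot be dropped: without it, the identities do not detect the fine factor.

\begin{example}
Let $G=\mathbb{Z}_2$. By Theorems \ref{tmain} and \ref{tuniq}, the verbally prime T-ideals containing no nonzero ordinary identity are the zero ideal, the ideal generated by the variables of degree different from $e$, and the ideals $P(B)$ where $B$ has one infinite and one nonempty finite label. In the last case $\EE(B^0)$ is one of Kemer's algebras $M_k(\EE_{\bar 0})$, $M_k(\EE)$, $M_{k,l}(\EE)$ with $k\ge l\ge1$, and each of them gives exactly one ideal.
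\end{example}

\begin{remark}
Theorem \ref{tmain} fails for infinite groups. For $G=\mathbb{Z}$, the algebra $xF[x]$ with $\deg x=1$ is not nilpotent, but its identity component is zero. Hence its variety contains no Grassmann envelope of a finitary superalgebra.
\end{remark}

\end{document}
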